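\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\S}{{\mathfrak S}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\essdim}{\mbox{\rm ess-dim}\,}

\begin{document}
\title{Individual synthesis and linear operator equations\\ via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta(X)=\sum_kB_kXA_k$ have commuting normal coefficients. Shulman and
Turowska showed that if $\{A_k\}$ has essential dimension at most $2$, then the
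$0$-spectral subspace of $\Delta$ is its kernel and $\Delta$ satisfies the
Fuglede--Weiss equality. We obtain both statements, and the bound for the ascent
in higher dimensions, from one application of the Cauchy--Schwarz inequality to a
Riemann sum with suitably chosen tags. The only prerequisite is the spectral
theorem. The consequences for synthesis in Varopoulos algebras are included.
\end{abstract}

\section{Introduction}

The subject of this note is the main theorem of Shulman and Turowska \cite{ST2} on
linear operator equations with normal coefficients. Let $\A=\{A_k\}$ and
$\B=\{B_k\}$ be finite or countable commutative families of normal operators on
Hilbert spaces $H_1$ and $H_2$, with
\begin{equation}\label{coef}
\sum_k\|A_k\|^2<\infty,\qquad \sum_k\|B_k\|^2<\infty .
\end{equation}
For $X\in B(H_1,H_2)$ put $\Delta(X)=\sum_kB_kXA_k$ and
$\tilde\Delta(X)=\sum_kB_k^*XA_k^*$. The $0$-spectral subspace of $\Delta$ is
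$$\E_\Delta(0)=\{X\mid \|\Delta^r(X)\|^{1/r}\to0\text{ as }r\to\infty\}.$$
The theorem has two parts:
\begin{align}
\essdim\A\le 2n\ &\Longrightarrow\ \E_\Delta(0)=\ker\Delta^n,\tag{I}\\
\essdim\A\le 2\ &\Longrightarrow\ \|\Delta(X)\|_2=\|\tilde\Delta(X)\|_2
\ \text{ for all }X.\tag{II}
\end{align}
Here $n$ is a positive integer and $\|\cdot\|_2$ is the Hilbert--Schmidt norm,
possibly infinite. As in \cite{ST2}, $\essdim\A\le d$ means that the spectral
measure of $\A$ is carried by a set of finite $d$-dimensional Hausdorff measure.
Part (I) is \cite[Theorem~10.3]{ST2} for $n=1$ and \cite[Corollary~10.4]{ST2} for
finite families; the general case is \cite[Corollary~3]{BP}. Part (II) is
\cite[Corollary~9.5]{ST2} and continues the work of Weiss \cite{W1,W2}. A survey
of the area is given in \cite{survey}. We prove both parts in the generality just
stated.

Section~2 contains the common estimate. We approximate a polynomial in $\Delta$
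and $\tilde\Delta$ by Riemann sums over the joint spectrum of $\A$. Such sums are
familiar from double operator integrals \cite{BS}. They converge in operator norm
for every choice of tags, so each tag may be placed where a given function does
not exceed its mean over the cell. This choice of tags is the source of the
simplification.

Part (I) is proved in Section~3. The proof in \cite{ST2} describes $\E_\Delta(0)$
through supports in Banach modules and shows that $\Delta^n(X)$ is
Hilbert--Schmidt on cyclic subspaces. It then uses approximate inverse
intertwinings and semidiagonality if $n=1$, and a structure theorem for zero sets
if $n>1$. The shortest earlier proof known to us is in \cite{BP}, where (I) is
derived from a more general Beurling--Pollard theorem. That proof still needs the
description by supports, the reduction to cyclic subspaces and the
Hilbert--Schmidt bound. It also regularizes a pseudo-closed set, and it ends with
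weak approximation and range--kernel orthogonality in the Hilbert--Schmidt class
$\S_2$. None of these steps occurs in Section~3. We keep from
\cite[Lemma~5.2]{ST2} and \cite[Theorem~1]{BP} the idea of bounding the
contribution of a cell by a power of its diameter and summing the squares. We also
use the classical observation of Beurling and Pollard \cite{Pol} that the sets
$\{0<|F|\le\e\}$ have measure tending to zero.

In Section~4 the same estimate gives (II). In \cite{ST2} this part depends on
finite-rank projections whose commutators with the $A_k$ are controlled in $\S_2$,
in the spirit of Voiculescu \cite{V}. We need no such projections: the $A_k$ are
approximated only in operator norm.

Section~5 deduces the results on Varopoulos algebras,
\cite[Theorems~11.1 and~11.2]{ST2}. As in that paper, the link is Grothendieck's
theorem. The results of \cite{ST2} on traces of commutators and on hyponormal
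operators are not treated here. Statement numbers refer to the arXiv versions of
\cite{ST2,BP}.

\section{Riemann sums for multiplication operators}

Multiplying $\A$ and $\B$ by positive constants, we assume that both sums in
(\ref{coef}) are at most $1$. Then $\Delta$ and $\tilde\Delta$ are commuting
contractions on $B(H_1,H_2)$. By a {\it polynomial} we mean a polynomial $q$ in
$z$ and $\bar z$; the operator $q(\Delta)$ is obtained by substituting $\Delta$
for $z$ and $\tilde\Delta$ for $\bar z$.

The joint spectra $\sigma(\A)$, $\sigma(\B)$ are compact subsets of the unit ball
of $l_2$. Let $E_\A$, $E_\B$ be the spectral measures on them. For
$\lambda\in\sigma(\A)$ set
$$N(\lambda)=\sum_k\lambda_kB_k .$$
This is a normal contraction, and its bounded Borel functions commute with all
$B_k$.

An {\it $\e$-partition} is a finite or countable family of disjoint non-empty
Borel sets $\alpha_j\subset\sigma(\A)$ whose diameters $\delta_j$ are at most $\e$
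and whose projections $P_j=E_\A(\alpha_j)$ have sum $1$. {\it Tags} are points
$\lambda^j\in\alpha_j$.

Following \cite[Section~7]{ST2}, we write $\dim D\le d$ if $D\subset l_2$ has
arbitrarily fine coverings by disjoint Borel sets $\alpha_j$ for which the sums
$\sum_j(\diam\alpha_j)^d$ stay bounded, and $\essdim\A\le d$ if $E_\A$ is carried
by such a set. In that case there is a constant $C$ such that for every $\e>0$
some $\e$-partition satisfies
\begin{equation}\label{dim}
\sum_j\delta_j^d\le C^2 .
\end{equation}

\begin{lemma}\label{riemann}
For every $\e$-partition and every $X\in B(H_1,H_2)$,
\begin{equation}\label{local}
\|\Delta(X)P_j-N(\lambda)XP_j\|\le\delta_j\|X\|,\qquad\lambda\in\alpha_j .
\end{equation}
For each polynomial $q$ there is a constant $L_q$, depending only on $q$, such
that for all tags and all unit vectors $\xi\in H_1$, $\eta\in H_2$,
\begin{equation}\label{sum}
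\Big|(q(\Delta)(X)\xi,\eta)-\sum_j(q(N(\lambda^j))XP_j\xi,\eta)\Big|
\le L_q\e\|X\| .
\end{equation}
\end{lemma}

\begin{proof}
Fix any tags. Define $\Delta'$ and $\tilde\Delta'$ like $\Delta$ and
$\tilde\Delta$, with $A_k'=\sum_j\lambda^j_kP_j$ in place of $A_k$. They are
contractions, and
\begin{equation}\label{diag}
\Delta'(X)P_j=N(\lambda^j)XP_j,\qquad \tilde\Delta'(X)P_j=N(\lambda^j)^*XP_j .
\end{equation}
The Cauchy--Schwarz inequality and the spectral theorem give
\begin{align*}
\|(\Delta-\Delta')(X)\xi\|^2&\le\|X\|^2\sum_k\|(A_k-A_k')\xi\|^2\\
&=\|X\|^2\sum_j\int_{\alpha_j}\|\lambda-\lambda^j\|^2\,d(E_\A(\lambda)\xi,\xi)
\le\|X\|^2\sum_j\delta_j^2\|P_j\xi\|^2 .
\end{align*}
Taking $\xi\in P_jH_1$ proves (\ref{local}). We also get
$\|\Delta-\Delta'\|\le\e$, and likewise $\|\tilde\Delta-\tilde\Delta'\|\le\e$.
Changing one factor at a time in each monomial gives
$\|q(\Delta)-q(\Delta')\|\le L_q\e$. This proves (\ref{sum}), because
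$q(\Delta')(X)P_j=q(N(\lambda^j))XP_j$ by (\ref{diag}).
\end{proof}

Given unit vectors $\xi\in H_1$ and $\eta\in H_2$, put $m=(E_\A(\cdot)\xi,\xi)$
and $\nu=(E_\B(\cdot)\eta,\eta)$. Let $\rho$ be the image of $m\times\nu$ under
the map $(\lambda,\mu)\mapsto\sum_k\lambda_k\mu_k$. It is a probability measure on
the closed unit disc, independent of any partition.

\begin{lemma}\label{key}
Fix $X$, an $\e$-partition, a polynomial $q$, a bounded Borel function $w$ on the
closed unit disc, and square-summable numbers $c_j\ge0$. Suppose that for each $j$
and each $\lambda\in\alpha_j$ there is an operator $T$ with
$$q(N(\lambda))XP_j=w(N(\lambda))T,\qquad\|T\|\le c_j .$$
Then, for all unit vectors $\xi$, $\eta$,
$$|(q(\Delta)(X)\xi,\eta)|\le
\Big(\sum_jc_j^2\Big)^{1/2}\|w\|_{L_2(\rho)}+L_q\e\|X\| .$$
\end{lemma}

\begin{proof}
By Fubini's theorem the function
$$\varphi(\lambda)=\|w(N(\lambda))^*\eta\|^2
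=\int\Big|w\Big(\sum_k\lambda_k\mu_k\Big)\Big|^2d\nu(\mu)$$
is Borel and $\int\varphi\,dm=\|w\|^2_{L_2(\rho)}$. A function cannot exceed its
mean at every point, so there are tags with
$$\varphi(\lambda^j)\,m(\alpha_j)\le\int_{\alpha_j}\varphi\,dm$$
(any tag will do if $m(\alpha_j)=0$). Since $\|P_j\xi\|^2=m(\alpha_j)$, we have
$$|(q(N(\lambda^j))XP_j\xi,\eta)|=|(TP_j\xi,w(N(\lambda^j))^*\eta)|
\le c_j\Big(\int_{\alpha_j}\varphi\,dm\Big)^{1/2}.$$
Sum over $j$, apply the Cauchy--Schwarz inequality, and use (\ref{sum}).
\end{proof}

\section{The $0$-spectral subspace and the ascent}

\begin{theorem}\label{root}
If $\essdim\A\le2n$, then $\E_\Delta(0)=\ker\Delta^n$. In particular,
$\ker\Delta^{n+1}=\ker\Delta^n$.
\end{theorem}

\begin{proof}
The kernel of every power of $\Delta$ lies in $\E_\Delta(0)$. Conversely, let
$X\in\E_\Delta(0)$, and take an $\e$-partition satisfying (\ref{dim}) with $d=2n$.

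Fix $j$, $\lambda\in\alpha_j$ and $t>\delta_j$. Let $Q$ be the spectral projection
of $N=N(\lambda)$ for $\{|z|\ge t\}$. The operators $S$ with $S=QSP_j$ form a
$\Delta$-invariant space, on which (\ref{local}) gives
$$\|\Delta(S)\|\ge\|NS\|-\delta_j\|S\|\ge(t-\delta_j)\|S\| .$$
Therefore, for all $r$,
$$(t-\delta_j)^r\|QXP_j\|\le\|\Delta^r(QXP_j)\|=\|Q\Delta^r(X)P_j\|
\le\|\Delta^r(X)\| ,$$
which forces $QXP_j=0$. As $t>\delta_j$ was arbitrary, the range of $XP_j$ lies in
the spectral subspace of $N$ for $\{|z|\le\delta_j\}$.

Let $w$ be the characteristic function of the punctured disc $\{0<|z|\le\e\}$.
Since $z^n=w(z)z^n$ for $|z|\le\delta_j$, the operator $T=N^nXP_j$ satisfies
$T=w(N)T$ and $\|T\|\le\delta_j^n\|X\|$. Lemma~\ref{key} with $q=z^n$ now gives,
for all unit vectors $\xi$, $\eta$,
$$|(\Delta^n(X)\xi,\eta)|\le C\|X\|\,\rho(\{0<|z|\le\e\})^{1/2}+L_q\e\|X\| .$$
The punctured discs decrease to the empty set as $\e\to0$. Hence $\Delta^n(X)=0$.
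\end{proof}

\section{Theorems of Fuglede--Weiss and Fuglede type}

\begin{theorem}\label{fw}
If $\essdim\A\le2$, then $\|\Delta(X)\|_2=\|\tilde\Delta(X)\|_2$ for every
$X\in B(H_1,H_2)$.
\end{theorem}

\begin{proof}
The adjoint families satisfy the same hypotheses. So it is enough to assume that
$Y=\Delta(X)\in\S_2$ and to prove $\|\tilde\Delta(X)\|_2\le\|Y\|_2$. Consider the
polynomials
$$q_r=\bar z(1-|z|^2)^r,\qquad p_r=\bar z^2\sum_{i=0}^{r-1}(1-|z|^2)^i .$$
They satisfy $\bar z=p_rz+q_r$, so
\begin{equation}\label{split}
\tilde\Delta(X)=p_r(\Delta)(Y)+q_r(\Delta)(X).
\end{equation}
On the Hilbert space $\S_2$ the operator $\Delta$ is a normal contraction with
adjoint $\tilde\Delta$. Since $|p_r|=1-(1-|z|^2)^r\le1$ on the closed unit disc,
$\|p_r(\Delta)(Y)\|_2\le\|Y\|_2$. By Fatou's lemma for matrix entries,
$\|\cdot\|_2$ is lower semicontinuous in the weak operator topology. In view of
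(\ref{split}), it remains to show that $q_r(\Delta)(X)\to0$ in that topology.

Put $w_r(z)=(1-|z|^2)^r$ for $z\ne0$ and $w_r(0)=0$, so that $q_r=w_r\bar z$. Take
an $\e$-partition satisfying (\ref{dim}) with $d=2$. For $\lambda\in\alpha_j$ let
$T=N(\lambda)^*XP_j$. By normality and (\ref{local}),
$$\|T\|=\|N(\lambda)XP_j\|\le c_j:=\|YP_j\|_2+\delta_j\|X\| ,$$
and $(\sum_jc_j^2)^{1/2}\le\|Y\|_2+C\|X\|$. Apply Lemma~\ref{key} and let $\e\to0$
with $r$ fixed. For all unit vectors $\xi$, $\eta$ we get
$$|(q_r(\Delta)(X)\xi,\eta)|\le(\|Y\|_2+C\|X\|)\,\|w_r\|_{L_2(\rho)} .$$
On the closed unit disc $0\le w_r\le1$ and $w_r\to0$ pointwise. So the right-hand
side tends to $0$ as $r\to\infty$.
\end{proof}

The proof of (I) and (II) is complete. For the sake of completeness we add the
non-commutative Fuglede theorem \cite[Theorem~9.1]{ST2}. Riemann sums play no part
in it, and the proof below is the original one reduced to a trace identity.

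\begin{proposition}
Let $A_k$, $B_k$ be arbitrary operators satisfying (\ref{coef}). Suppose that
there is a sequence of finite-rank projections $\Pi_i$ tending strongly to $1$,
with $\sup_i\sum_k\|[A_k,\Pi_i]\|_1^2<\infty$, where $\|\cdot\|_1$ is the trace
norm. Then $\ker\tilde\Delta\Delta=\ker\Delta$.
\end{proposition}

\begin{proof}
Let $Y=\Delta(X)$ and $\tilde\Delta(Y)=0$. The operators
$$R_i=Y\Pi_i-\Delta(X\Pi_i)=\sum_kB_kX[A_k,\Pi_i]$$
are bounded in trace norm and tend strongly to $0$. Hence they tend weakly to $0$
in $\S_2$. Since $\tr(Y^*\Delta(X\Pi_i))=\tr(\tilde\Delta(Y)^*X\Pi_i)=0$, we have
$$\|Y\Pi_i\|_2^2=\tr(Y^*R_i).$$
The right-hand side is bounded, so $Y\in\S_2$. Then it tends to $0$, so $Y=0$.
\end{proof}

\section{Application to synthesis in Varopoulos algebras}

Let $\Omega_1$, $\Omega_2$ be compact Hausdorff spaces and let
$V=C(\Omega_1)\hat\otimes C(\Omega_2)$ be the projective tensor product. It is a
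Banach algebra of functions on $\Omega_1\times\Omega_2$ whose characters are the
point evaluations. Write $F\in V$, with the normalization (\ref{coef}), as
$$F=\sum_kf_k\otimes g_k,\qquad
\sum_k\|f_k\|_\infty^2<\infty,\quad\sum_k\|g_k\|_\infty^2<\infty,$$
and let $f=(f_k):\Omega_1\to l_2$. Denote by $J$ the closure of the ideal of
functions in $V$ that vanish near $F^{-1}(0)$. The function $F$ {\it admits
spectral synthesis} if $F\in J$.

We use Grothendieck's theorem \cite{G} in the following form (see also
\cite{Pis}). For each bounded linear functional $\Phi$ on $V$ there are regular
Borel probability measures $\mu_1$, $\mu_2$ on $\Omega_1$, $\Omega_2$ and a
constant $c$ such that
$$|\Phi(u\otimes v)|\le c\,\|u\|_{L_2(\mu_1)}\|v\|_{L_2(\mu_2)},\qquad
u\in C(\Omega_1),\ v\in C(\Omega_2).$$

\begin{theorem}\label{var}
If $\dim f(\Omega_1)\le2n$, then $F^n\in J$. In particular, $F$ admits spectral
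synthesis when $\dim f(\Omega_1)\le2$.
\end{theorem}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that $\Phi(F^n)=0$ for each
bounded functional $\Phi$ vanishing on $J$. Grothendieck's theorem gives a bounded
operator $X:L_2(\mu_1)\to L_2(\mu_2)$ with $\Phi(u\otimes v)=(Xu,\bar v)$. The
algebra $V$ acts contractively on operators between these spaces by
$(u\otimes v)\cdot S=M_vSM_u$, where $M_u$ is multiplication by $u$. We have
$$((G\cdot X)u,\bar v)=\Phi(G\,(u\otimes v)),\qquad G\in V,$$
so $G\cdot X=0$ for $G\in J$. The action of $F$ is the operator $\Delta$ with
$A_k=M_{f_k}$ and $B_k=M_{g_k}$. Thus
$$\|\Delta^r(X)\|\le\|F^r+J\|_{V/J}\,\|X\| .$$
If $F(x,y)\ne0$, Urysohn's lemma gives $u\otimes v\in J$ with $u(x)v(y)=1$. So
every character of $V/J$ vanishes on $F+J$, and the spectral radius formula shows
that $X\in\E_\Delta(0)$. Since $\sigma(\A)\subset f(\Omega_1)$,
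Theorem~\ref{root} applies, and $\Phi(F^n)=(\Delta^n(X)1,1)=0$.
\end{proof}

\begin{cor}
If $\dim f(\Omega_1)\le2n$, then $\overline{F^rV}=J$ for all $r\ge n$.
Consequently $\overline{F^rM}=\overline{F^nM}$ for every Banach $V$-module $M$
and all $r\ge n$.
\end{cor}

\begin{proof}
Theorem~\ref{var} gives $\overline{F^rV}\subset J$. Let $G\in V$ vanish near
$F^{-1}(0)$. By Urysohn's lemma, the ideal $F^rV+\{U\in V\mid UG=0\}$ has no
common zero, so it contains $1$. Multiplying by $G$ gives $G\in F^rV$. Hence
$\overline{F^rV}=J$. In particular $F^n\in\overline{F^rV}$, which implies the
statement on modules.
\end{proof}

\end{document}
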